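\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{xmpl}{Example}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{An MDS-Type Length Bound and a Classification for Optimal
$(r,\delta)$ Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(r,\delta)$ locally repairable code (LRC) is called optimal if it
attains the Singleton-like bound. Chen, Xia, Hao and Fu constructed optimal
cyclic $q$-ary $(r,\delta)$-LRCs of lengths $q-1$ and $q+1$, and asked, in
analogy with the MDS conjecture, how long such codes can be. In this paper we
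prove converse results for all linear codes whose dimension $k>r$ is divisible
by $r$. Let $r\ge4$, or let $r=3$ and $\delta\ge3$. If $q$ is an odd prime and
the minimum distance exceeds both $\delta$ and $44q/45$, then the length is at
most $q+1$. The same holds for odd prime powers with $q-\sqrt q/4$ in place of
$44q/45$. Over prime fields, the known codes of lengths $q\pm1$ are therefore
the longest possible in a range of dimensions linear in $q$. Moreover, for
prime $q$, fixed $\delta$, and localities between a power of $\log q$ and
$\sqrt q/20$, we classify the optimal LRCs of distance above $44q/45$. They
are the Tamo--Barg codes given by subgroups of $\PGL_2(\ff_q)$ of order
$r+\delta-1$. If there is no such subgroup, optimal LRCs of small rate fall
short of length $q$ by a constant factor.
\end{abstract}

\section{Introduction}
Locally repairable codes allow a storage system to rebuild a failed node from
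a few surviving ones \cite{GHSY}. A linear $[n,k,d]$ code over $\ff_q$ is an
$(r,\delta)$-LRC, where $\delta\ge2$, if every coordinate belongs to a set of
at most $r+\delta-1$ coordinates on which the punctured code has distance at
least $\delta$. Prakash \emph{et al.} \cite{PKLK} proved that
\begin{equation}\label{singleton}
d\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).
\end{equation}
The code is \emph{optimal} when equality holds.

Tamo and Barg \cite{TB} obtained optimal LRCs of length up to $q$ from
polynomials that are constant on the repair groups. Cyclic codes of length
dividing $q-1$ were given in \cite{TBGC} for $\delta=2$. Chen, Xia, Hao and Fu
\cite{CXHF} extended them to every $\delta$ and reached length $q+1$, working
mainly with $r\mid k$. Jin, Ma and Xing \cite{JMX} used subgroups of
$\PGL_2(\ff_q)$, and the Galois theory of such constructions is studied in
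\cite{Micheli,LMTZ}.

For $r=k$ the optimal codes are the MDS codes. The MDS conjecture, for which a
proof has recently been given \cite{MDS}, bounds the length of nontrivial MDS
codes by $q+1$, apart from two dimensions when $q$ is even. The authors of
\cite{CXHF} asked for its counterpart for optimal cyclic LRCs with given $q$,
$k$, $r$ and $\delta$. The bound $q+1$ does not hold for all optimal LRCs.
Elliptic curves give length about $q+2\sqrt q$ with $k\equiv1\pmod r$
\cite{LMX}, and much longer codes exist for small distances
\cite{GXY,XY,XL}. For $\delta=2$ and fixed $d\ge5$, upper bounds of order at
most $q^3$ are known \cite{GXY,XY,LWXY}, and Fang and Zhang \cite{FZ} have
determined the largest cyclic length in several cases. For large distances the
standard argument shortens the code and applies a bound for MDS or almost MDS
codes; see \cite{Hao}. When $r\mid k$, $r\ge2$, $d>\delta$ and $q$ is odd, this
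argument and \cite{MDS} give
\begin{equation}\label{old}
n\le q+1+(k/r-1)(r+\delta-1).
\end{equation}

In this paper we remove the last term of (\ref{old}) for codes of large
distance (Theorem \ref{main1}). The resulting bound is sharp and does not
assume cyclicity. The proof shows that the normal rational curves attached to
different shortened codes must coincide. For larger localities over prime
fields we then prove that the Tamo--Barg construction accounts for all optimal
codes of large distance (Theorem \ref{main2}). This is an analogue of Segre's
theorem that large arcs lie on conics. It shows that the arithmetic conditions
on $q$ and $r+\delta-1$ in the known constructions are necessary for every
linear code in this range (Corollary \ref{maxlength}). We know of no earlier
results of these two kinds for general linear LRCs with $k>r$. They do not
settle the length problem for all parameters; the remaining cases are listed
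in Section V.

Section II recalls the structure of optimal LRCs and the facts we need on arcs
and Tamo--Barg codes. Section III proves the length bound, Section IV proves
the classification, and Section V concludes the paper.

\section{Preliminaries}
\subsection{Optimal LRCs with $r\mid k$}
Throughout the paper, $\cC$ is an optimal linear $[n,k,d]$ $(r,\delta)$-LRC
over $\ff_q$ with
$$k=\mu r,\qquad \mu\ge2,\qquad N=r+\delta-1 .$$

\begin{lemma}[\cite{PKLK,Song}]\label{structure}
The coordinates of $\cC$ split into disjoint groups $G_1,\dots,G_m$ of size
$N$, on each of which $\cC$ restricts to an $[N,r,\delta]$ MDS code.
\end{lemma}

Thus $n=mN$ and $d=(m-\mu)N+\delta$. If $d=\delta$, then $\cC$ is the direct
sum of its local codes. Otherwise $m\ge\mu+1$. Fix a generator matrix, and let
$V_j$ be the span of the columns in $G_j$. For $A\subset\{1,\dots,m\}$, let
$\cC_A$ be the code obtained by shortening $\cC$ on the groups indexed by $A$.

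\begin{lemma}\label{short}
If $|A|=\mu-1$, then $\cC_A$ is a $[d+r-1,r,d]$ MDS code. Any $\mu$ of the
spaces $V_j$ have direct sum $\ff_q^k$. If $|A|=\mu-2$, then $\cC_A$ is an
optimal $(r,\delta)$-LRC with parameters $[d+N+r-1,2r,d]$.
\end{lemma}
\begin{IEEEproof}
For $|A|=\mu-1$, the code $\cC_A$ has length $d+r-1$, dimension at least $r$
and distance at least $d$. The Singleton bound forces equality. No nonzero
word of this code vanishes on a further group, which proves the second
assertion. For $|A|=\mu-2$ it follows that $\cC_A$ has dimension $2r$ and the
same local codes on the remaining groups. Its distance is at least $d$, and at
most $d$ by (\ref{singleton}).
\end{IEEEproof}

\subsection{Reed--Solomon codes and normal rational curves}
Let $\cP_e$ be the space of binary forms of degree $e$. Evaluating
$\cP_{\kappa-1}$ at representatives of distinct points of $\PP^1$ and scaling
the coordinates by nonzero multipliers gives a generalized Reed--Solomon (GRS)
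code of dimension $\kappa$. An MDS code is GRS exactly when its generator
columns lie on a normal rational curve, that is, a projective image of
$$\nu(z_0,z_1)=(z_0^{\kappa-1},z_0^{\kappa-2}z_1,\dots,z_1^{\kappa-1}).$$
Curves are considered over the algebraic closure. Any $\kappa$ points of a
normal rational curve are independent, and any $\kappa+2$ of its points
determine it \cite{BL}. Consequently a GRS code of dimension $\kappa\ge2$ and
length at least $\kappa+2$ determines its evaluation points up to $\PGL_2$.
Once their representatives are fixed, it determines the multipliers up to a
common factor.

For odd $q$, put
$$\theta(q)=\begin{cases}\max\{\sqrt q/4,\ q/45\}&\text{if $q$ is prime},\\
\sqrt q/4&\text{otherwise}.\end{cases}$$

\begin{lemma}\label{segre}
Let $q$ be odd and $r,d\ge3$. If $d>q-\theta(q)$, then every $[d+r-1,r,d]$ MDS
code over $\ff_q$ is GRS.
\end{lemma}
\begin{IEEEproof}
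A planar arc lies on a conic if it has more than $q-\sqrt q/4+7/4$ points
\cite{Segre}, or if $q$ is prime and it has more than $44q/45+2$ points
\cite{Voloch}. Projecting the generator columns from any $r-3$ of them gives a
planar arc of size $d+2$, which therefore lies on a conic. Since $d\ge3$, we
have $q\ge r+1$. By the projection theorem \cite[Sec.~6]{BL}, an arc with
$q\ge r+1$ whose planar projections of this kind all lie on conics lies on a
normal rational curve.
\end{IEEEproof}

\subsection{Tamo--Barg codes}
We recall the construction of \cite{TB,JMX}. Let $f,g\in\cP_N$ be coprime.
Suppose that $m\ge\mu$ fibers of the map $(f:g)$ each consist of $N$ distinct
points of $\PP^1(\ff_q)$. Evaluate the forms
\begin{equation}\label{tb}
\sum_{i=0}^{\mu-1}P_i\,f^ig^{\mu-1-i},\qquad P_i\in\cP_{r-1},
\end{equation}
on these fibers. The forms make up a space of dimension $\mu r$ and have
degree $(\mu-1)N+r-1$, and on each fiber they give an $[N,r]$ GRS code. Hence
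the result is an optimal $(r,\delta)$-LRC. We call any code monomially
equivalent to it a \emph{Tamo--Barg code}.

If $H\le\PGL_2(\ff_q)$ has order $N$, a generator $f/g$ of its fixed field has
the orbits of $H$ as fibers. One may then use any union of at least $\mu$
regular orbits in $\PP^1(\ff_q)$. Let $n(H)$ be the number of points in
regular orbits. A nonidentity element fixes at most two points, so
$n(H)\ge q+3-2N$. If $N$ divides $q-1$, $q$ or $q+1$, there is such an $H$
with $n(H)=q-1$, $q$ or $q+1$, respectively.

\section{Optimal $(r,\delta)$-LRCs of Large Distance Have Length at Most $q+1$}
Throughout this section, assume that $r\ge4$, or that $r=3$ and $\delta\ge3$.

\begin{lemma}\label{three}
Let $X_1,X_2,X_3\subset\PP^{r-1}$ be pairwise disjoint sets of $N$ points.
Suppose that $\Gamma_i$ is a normal rational curve containing $X_j\cup X_l$
whenever $\{i,j,l\}=\{1,2,3\}$. Then $\Gamma_1=\Gamma_2=\Gamma_3$.
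\end{lemma}
\begin{IEEEproof}
Any two of the curves share $N$ points, so we may assume that $N=r+1$ and
$r\ge4$.

We first describe a normal rational curve $\Gamma$ through a set $X$ of $r+1$
points. Choose representatives of these points with sum zero. For distinct
$a,b\in X$, let $\ell_{ab}$ be the linear form equal to $1$ at $a$, to $-1$ at
$b$, and to $0$ on the rest of $X$. These forms span all linear forms, and
$\ell_{ab}+\ell_{bc}+\ell_{ca}=0$. Parametrize $\Gamma$ by a variable $z$ so
that each $a\in X$ has a finite parameter $t_a$, and put
$F_t=\prod_{a\in X}(z-t_a)$. The zeros of $\ell_{ab}$ show that
\begin{equation}\label{frame}
\ell_{ab}|_\Gamma=\lambda_{ab}F_t(z)\left(\frac1{z-t_a}-\frac1{z-t_b}\right),
\qquad\lambda_{ab}\ne0 .
\end{equation}
The three-term relations force all $\lambda_{ab}$ to be equal, and we scale
them to $1$. Thus the parameters $t_a$ determine $\Gamma$. In particular, two
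curves through $X$ coincide if their parameters on $X$ agree up to $\PGL_2$.

Now suppose that $\Gamma_1\ne\Gamma_2$. Let $t$ and $s$ be their parameters on
$X_3$. For distinct $a,b,c,e\in X_3$, the quadric
$$(t_a-t_c)(t_b-t_e)\,\ell_{ab}\ell_{ce}
-(t_a-t_b)(t_c-t_e)\,\ell_{ac}\ell_{be}$$
vanishes on $\Gamma_1$ by (\ref{frame}). Its restriction to $\Gamma_2$ is a
constant times
\begin{equation}\label{restr}
\frac{F_s(z)^2}{(z-s_a)(z-s_b)(z-s_c)(z-s_e)} .
\end{equation}
The constant is nonzero exactly when $s$ and $t$ give different cross-ratios
on $\{a,b,c,e\}$.

Fix $a,b,c$, and let $\gamma\in\PGL_2$ carry $s$ to $t$ on these three points.
The set $E=\{e\in X_3:\gamma(s_e)\ne t_e\}$ is nonempty; fix $e_0\in E$. Take
the quadruple $\{a,b,c,e\}$ for each $e\in E$, and $\{a,b,e_0,e\}$ for each
$e\in X_3\setminus(E\cup\{a,b,c\})$. On all these $r-2$ quadruples the
cross-ratios differ. The corresponding functions (\ref{restr}) are
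independent. Indeed, after division by $F_s^2$, a function of the second kind
is the only one with a pole at its $s_e$, and the same is true among the
functions of the first kind. Therefore the quadrics through $\Gamma_1$
restrict on $\Gamma_2$ to the whole space $F_s\cP_{r-3}$.

Evaluating these quadrics on $X_1\subset\Gamma_2$ gives an $[r+1,r-2]$ GRS
code whose evaluation points are the $\Gamma_2$-parameters of $X_1$. The
quadrics also vanish on the $r+1$ points of $X_2\subset\Gamma_3$. So this code
is contained in, and hence equals, an $[r+1,r-2]$ GRS code whose evaluation
points are the $\Gamma_3$-parameters of $X_1$. As $r-2\ge2$, the two sets of
parameters agree up to $\PGL_2$, and so $\Gamma_2=\Gamma_3$. But then
$\Gamma_2$ shares $X_2\cup X_3$ with $\Gamma_1$, a contradiction. The lemma
follows by symmetry.
\end{IEEEproof}

\emph{Remark 1:} The description (\ref{frame}) is classical; see
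\cite{Kapranov}. The count of quadrics is the case of Max Noether's theorem in
which the canonical curve is a union of two rational curves.

\begin{proposition}\label{two}
Let $\mu=2$ and $m\ge3$, and suppose that $\cC_{\{1\}}$, $\cC_{\{2\}}$ and
$\cC_{\{3\}}$ are GRS. Then there are distinct points
$z_1,\dots,z_n\in\PP^1(\ff_q)$, distinct points
$y_1,\dots,y_m\in\PP^1(\ff_q)$, and a generator matrix of $\cC$ whose column
at $x\in G_j$ is a nonzero multiple of $y_j\otimes\nu(z_x)$. In particular,
every $\cC_{\{j\}}$ is GRS with evaluation points $z_x$.
\end{proposition}
\begin{IEEEproof}
The spaces $V_1,V_2,V_3$ are pairwise complementary. Choose coordinates in
which they are $\ff_q^r\oplus0$, $0\oplus\ff_q^r$ and the diagonal. Write the
columns as $(u_x,w_x)$. The three shortened codes have generator columns
$w_x$, $u_x$ and $u_x-w_x$, respectively. Apply Lemma \ref{three} to
$$X_1=\{u_x:x\in G_1\},\qquad X_2=\{w_x:x\in G_2\},\qquad
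X_3=\{u_x:x\in G_3\}.$$
The columns of all three codes lie on one curve, which we may take to be the
image of $\nu$.

For $x$ outside the first three groups, the vectors $u_x,w_x,u_x-w_x$ are
nonzero, dependent and on this curve. Since $r\ge3$, they are proportional.
Thus every column of $\cC$ has the form $(\alpha_x\nu(z_x),\beta_x\nu(z_x))$.
Any two coordinates occur together in one of the three shortened MDS codes, so
the $z_x$ are distinct.

The ratio $(\alpha_x:\beta_x)$ is constant on each of $G_1,G_2,G_3$. For
$j>3$, any $r+1$ columns in $G_j$ satisfy a nontrivial relation with
coefficients $c_x$. Both $(c_x\alpha_x)$ and $(c_x\beta_x)$ are nonzero
multiples of the unique relation among the vectors $\nu(z_x)$, which has full
support. So the ratio has a constant value $y_j$ on $G_j$ as well. The $y_j$
are distinct because $V_j=y_j\otimes\ff_q^r$.
\end{IEEEproof}

The next result holds over every finite field.

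\begin{theorem}\label{glue}
Suppose that $d>\delta$ and that $\cC_B$ is GRS whenever $|B|=\mu-1$. Then
there are distinct points $z_1,\dots,z_n\in\PP^1(\ff_q)$ whose restrictions
serve as the points of Proposition \ref{two} for every $\cC_A$ with
$|A|=\mu-2$ and $1\notin A$. In particular, $n\le q+1$.
\end{theorem}
\begin{IEEEproof}
Each such $\cC_A$ has $m-\mu+2\ge3$ groups. Proposition \ref{two} gives
distinct points $z_x^A$ for its coordinates. Normalize them so that three
fixed coordinates of $G_1$ receive $0,1,\infty$.

Suppose that $A$ and $A'$ differ by an exchange of one element. Then $z^A$ and
$z^{A'}$ both give evaluation points for $\cC_{A\cup A'}$, a GRS code of
length at least $2N\ge r+2$. By the normalization they agree on all its
coordinates. For each $j$, the sets $A$ avoiding $1$ and $j$ are connected by
such exchanges. Hence $z_x=z_x^A$ does not depend on $A$. Since $m-3\ge\mu-2$,
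any two coordinates occur in a common $\cC_A$, so the $z_x$ are distinct.
\end{IEEEproof}

Lemmas \ref{short} and \ref{segre} and Theorem \ref{glue} give our first main
result.

\begin{theorem}\label{main1}
Let $q$ be odd. Let $r\ge4$, or let $r=3$ and $\delta\ge3$. Every optimal
linear $(r,\delta)$-LRC over $\ff_q$ with $r\mid k$, $k>r$ and
$d>\max\{\delta,\ q-\theta(q)\}$ has length $n\le q+1$.
\end{theorem}

\begin{corollary}\label{exact}
Let $q,r,\delta$ be as in Theorem \ref{main1}, and let $\mu\ge2$ satisfy
$\mu N\le\theta(q)+\delta+1$. Every optimal linear $(r,\delta)$-LRC of
dimension $\mu r$ has length at most $q+1$. If $N$ divides $q-1$, $q$ or
$q+1$, the largest length is exactly $q-1$, $q$ or $q+1$, respectively.
\end{corollary}
\begin{IEEEproof}
Since $\delta<\mu N/2$, we have $\mu N<2\theta(q)+2<q+2$. If $n\ge q+2$, then
$d=n-\mu N+\delta$ exceeds both $\delta$ and $q-\theta(q)$, contrary to
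Theorem \ref{main1}. The exact values follow from $N\mid n$, $N\ge5$ and
Section II-C.
\end{IEEEproof}

\emph{Remark 2:} In this range, every cyclic code of length $q\pm1$ with
$r\mid k$ constructed in \cite{CXHF} is a longest optimal LRC with its values
of $q,k,r,\delta$. This answers the question of \cite{CXHF} for those
parameters.

\begin{xmpl}
Let $q=1009$, $r=4$ and $\delta=2$. For $k=8,12,16,20$, the largest length of
an optimal LRC is $1010$. The bound (\ref{old}) gives $1015$, $1020$, $1025$
and $1030$.
\end{xmpl}

\section{Classification of Optimal $(r,\delta)$-LRCs of Large Distance}
Proposition \ref{two} leaves open how $y_j$ depends on the points $z_x$ of
$G_j$. We now show that the dependence is a rational function. Throughout this
section, $q$ is prime, $L=\lceil\log_2q\rceil$, and
\begin{equation}\label{range}
r\ge2^{35}\delta L^{13},\qquad N\le\sqrt q/10 .
\end{equation}
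These conditions force $q$ to be large. We have not optimized the constants.
For $B\subset\ff_q$, write $F_B=\prod_{x\in B}(z-x)$.

\subsection{Words far from a Reed--Solomon code}
The first lemma uses Weil's bound in the way familiar from the work of Cheng
and Wan \cite{CW}.

\begin{lemma}\label{equi}
Let $M\in\ff_q[z]$ satisfy $1\le\deg M\le\sqrt q/10$. Let $X\subset\ff_q$ have
at least $0.9q$ elements, none of them a root of $M$. Let
$4\deg M\ln q\le j\le|X|/20$, and let $B$ be a uniformly random $j$-subset of
$X$. Then $F_B\bmod M$ takes each value in $U=(\ff_q[z]/M)^*$ with probability
between $1/(2|U|)$ and $3/(2|U|)$.
\end{lemma}
\begin{IEEEproof}
Put $h=|X|$, and let $\chi$ be a nontrivial character of $U$. Weil's bound
\cite{Rosen} states that $|\sum_{x\in\ff_q}\chi(z-x)|\le(\deg M-1)\sqrt q$. So
the sum over $X$ has modulus at most $0.2q\le h/4$. For complex $u$ with
$|u|=j/h$, the inequality
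$|1+v|^2\le\exp(2\operatorname{Re}v+|v|^2)$ gives
$$\prod_{x\in X}|1+u\chi(z-x)|\le\exp(j/4+j/40).$$
Cauchy's estimate for the coefficient of $u^j$ now yields
$$\Big|\sum_{|B|=j}\chi(F_B)\Big|\le(h/j)^j\exp(j/4+j/40).$$
On the other hand,
$\binom hj\ge(h-j)^j/j!\ge(h/j)^j\exp(j-j/19)/(3\sqrt j)$. Since $j\ge20$, the
mean of $\chi(F_B)$ has modulus at most
$\exp(-j/2)\le q^{-2\deg M}\le1/(2|U|)$. Fourier inversion on $U$ completes
the proof.
\end{IEEEproof}

We also use two counting lemmas; see \cite{SSBD} for both. By the
Sauer--Shelah lemma, a subset of $\{0,1\}^D$ with more than
$\sum_{i<t}\binom Di$ elements projects onto $\{0,1\}^T$ for some set $T$ of
$t$ coordinates. Natarajan's lemma concerns a family of at least
$(|X|q^2)^D$ functions $X\to\ff_q$. It gives a $D$-set $W\subset X$ and two
distinct values at each point of $W$ such that all $2^D$ choices of these
values occur in the family.

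\begin{proposition}\label{inverse}
Put $t=2^{28}\delta L^9$ and $b=15tL^3$. Let $X\subset\ff_q$ have at least
$0.95q$ elements, and let $\varphi:X\to\ff_q$. Suppose that no polynomial of
degree less than $r$ agrees with $\varphi$ at $r+\delta$ points. Then there
are polynomials $R$ and $Q\ne0$, with $\deg R<r+b$ and $\deg Q<b$, such that
$\varphi=R/Q$ at all but at most $3b$ points of $X$.
\end{proposition}
\begin{IEEEproof}
Put $j=4tL$ and $D=5tL^2$, so that $b=3DL$. By (\ref{range}), $r\ge8bL$.
Choose disjoint sets $K,K_0\subset X$ with $|K|=2b$ and
$|K_0|=r+\delta-b-t-j$, and put $X'=X\setminus(K\cup K_0)$. For a $b$-subset
$A\subset K$, let $I_A$ be the polynomial of degree less than $|K_0|+b$ that
interpolates $\varphi$ on $K_0\cup A$. Define
$$\psi_A=\frac{\varphi-I_A}{F_{K_0}F_A}\qquad\text{on }X'.$$
If $\psi_A$ agreed at $t+j$ points with a polynomial $P$ of degree less than
$t+j-\delta$, then $I_A+F_{K_0}F_AP$ would contradict the hypothesis. In terms
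of Reed--Solomon parity checks, there is no $A$ and no $(t+j)$-set
$Z\subset X'$ with
\begin{equation}\label{checks}
\sum_{x\in Z}\frac{\psi_A(x)\,x^i}{F_Z'(x)}=0\qquad(0\le i<\delta).
\end{equation}

We claim that two of the functions $\psi_A$ coincide. Suppose not. Then there
are $\binom{2b}b\ge2^b\ge q^{3D}$ of them. Natarajan's lemma gives a $D$-set
$W\subset X'$ and elements $u_x$ and $\Delta_x\ne0$ such that every vector
$$(u_x+\varepsilon_x\Delta_x)_{x\in W},\qquad\varepsilon\in\{0,1\}^W,$$
is the restriction of some $\psi_A$. Select one such function for each
$\varepsilon$.

Let $B$ be a random $j$-subset of $X'\setminus W$. For a $t$-set $T\subset W$
and $x\in T$, put
$$c_x=\frac{\Delta_x}{F_T'(x)F_B(x)} .$$
Let $\tau=2^{-14}L^{-4}$, and call a residue modulo $q$ \emph{small} if it has
a representative of absolute value at most $\tau q$. At most a fraction
$3\tau$ of $\ff_q^*$ is small. Fix $T$ and a nonzero polynomial $\xi$ of
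degree less than $\delta$. Suppose that fewer than $t/4$ of the residues
$c_x\xi(x)$ fail to be small. Then at least $t/2$ of them are both small and
nonzero. By Lemma \ref{equi} with $M=F_T$, this has probability at most
$\frac32\,2^t(3\tau)^{t/2}$. There are at most $(14L^2)^t$ sets $T$ and fewer
than $q^\delta$ polynomials $\xi$, and
$$\tfrac32\,q^\delta\big(28L^2\sqrt{3\tau}\big)^t\le\tfrac32\,q^\delta2^{-t}<1.$$
We may therefore fix $B$ so that, for every $T$ and $\xi$, at least $t/4$ of
these residues are not small.

At least $2^D/q^j\ge2^{tL^2}>(14L^2)^t\ge\sum_{i<t}\binom Di$ of the selected
functions have the same restriction to $B$. By the Sauer--Shelah lemma they
realize all patterns $\varepsilon\in\{0,1\}^T$ on some $t$-set $T\subset W$.
For these functions and $Z=T\cup B$, the equations (\ref{checks}) become
$$\sum_{x\in T}\varepsilon_xc_x(1,x,\dots,x^{\delta-1})=v,$$
where $v\in\ff_q^\delta$ is fixed. By additive Fourier inversion, the number
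of solutions is at least
$$\frac{2^t}{q^\delta}\Big(1-\sum_{\xi\ne0}\prod_{x\in T}
|\cos(\pi c_x\xi(x)/q)|\Big)
\ge\frac{2^t}{q^\delta}\big(1-q^\delta\exp(-\tau^2t)\big)>0 .$$
Here we used $\cos\pi\alpha\le\exp(-4\alpha^2)$ for $|\alpha|\le1/2$, and
$\tau^2t=\delta L$. This contradiction proves the claim.

Let $\psi_A=\psi_{A'}$ with $A\ne A'$. Put $Q=F_{A'}-F_A$ and
$R=I_AF_{A'}-I_{A'}F_A$. Then $Q\varphi=R$ on $X'$. The same holds on $K_0$,
where $I_A=I_{A'}=\varphi$. The degrees are as stated, and only the points of
$K$ and the roots of $Q$ have to be excluded.
\end{IEEEproof}

\subsection{The classification}
We first treat codes of dimension $2r$.

\begin{proposition}\label{rational}
Assume (\ref{range}), $\mu=2$ and $d>44q/45$. With the notation of Proposition
\ref{two}, there is a rational function $Y$ over $\ff_q$ of degree $N$ such
that $Y(z_x)=y_j$ for every $j$ and every $x\in G_j$.
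\end{proposition}
\begin{IEEEproof}
Identify each coordinate $x$ with $z_x$, and write $y(x)=y_j$ on $G_j$. Take a
group $G_a$ and an $(r-1)$-subset $T\subset G_a$. Choose coordinates on the
two projective lines so that $y_a=\infty$ and $\infty\notin T$. Up to nonzero
multipliers, a pair of polynomials $P,P_1$ of degree less than $r$ gives a
codeword equal to $yP_1-P$ at the finite points outside $G_a$ and to $P_1$ on
$T$. A nonzero codeword has at most $n-d=N+r-1$ zeros. Taking $P_1=F_T$, we
obtain the following statement.
\begin{quote}
$(*)$ A polynomial of degree less than $r$ agrees with $\varphi=yF_T$ in at
most $N=r+\delta-1$ finite coordinates outside $G_a$.
\end{quote}

By Proposition \ref{inverse} there is a rational function $Y$ of degree
$e\le r+b$ for which $E=\{x:y(x)\ne Y(x)\}$ has at most $3b+N+1\le2N$
elements. There are more than $9\sqrt q$ groups, so at least two of them avoid
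$E$. Hence $Y$ is nonconstant and $e\ge N$.

Now choose $G_a$ to avoid $E$. Choose the coordinates again so that
$y_a=\infty$ and the point $z=\infty$ is neither a pole of $Y$ nor in $E$.
Write $Y=g/f$ in lowest terms. Then $\deg g\le\deg f=e$ and $F_{G_a}\mid f$.
Put $Q=f/F_T$, which has degree $e-r+1\le b+1$. Let $X$ be the set of finite
coordinates outside $G_a\cup E$. Then $|X|\ge0.9q$, the polynomial $Q$ has no
root in $X$, and $\varphi=g/Q$ on $X$.

Since $8bL\le e\le2r$, Lemma \ref{equi} gives an $e$-set $B\subset X$ with
$F_B\equiv g\pmod Q$. The polynomial $P=(g-F_B)/Q$ has degree less than $r$
and agrees with $\varphi$ on $B$. By $(*)$, $e=N$. In particular, all roots of
$f$ lie in $G_a$.

Finally, suppose that $x_0\in E$. Then $Q(x_0)\ne0$ and
$g(x_0)-Q(x_0)\varphi(x_0)\ne0$. Applying Lemma \ref{equi} with
$M=(z-x_0)Q$, we may require in addition that
$F_B(x_0)=g(x_0)-Q(x_0)\varphi(x_0)$. Now $P$ agrees with $\varphi$ at $N+1$
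points, contrary to $(*)$. So $E$ is empty.
\end{IEEEproof}

\begin{theorem}\label{main2}
Let $q$ be prime and assume (\ref{range}). Let $\cC$ be an optimal linear
$(r,\delta)$-LRC over $\ff_q$ with $r\mid k$, $k>r$ and $d>44q/45$. Then $\cC$
is the Tamo--Barg code on a union of regular orbits of a subgroup of
$\PGL_2(\ff_q)$ of order $r+\delta-1$.
\end{theorem}
\begin{IEEEproof}
Take the points $z_x$ of Theorem \ref{glue} and fix representatives for them.
Let $F_j\in\cP_N$ be a form whose zeros are the points of $G_j$. Let $A$ range
over the $(\mu-2)$-sets avoiding $1$. By Proposition \ref{rational} applied to
$\cC_A$, the forms $F_j$ with $j\notin A$ span a space of dimension two. Any
three indices $1,2,j$ avoid some $A$, so all the $F_j$ lie in one pencil
$\langle f,g\rangle$. The same proposition shows that the words of $\cC$
vanishing on the groups of $A$ are the evaluations of
\begin{equation}\label{sub}
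\Big(\prod_{j\in A}F_j\Big)(f\,\cP_{r-1}+g\,\cP_{r-1}),
\end{equation}
with some nonzero multipliers $\lambda_x^A$ outside these groups.

Normalize $\lambda^A$ to be $1$ at a fixed coordinate of $G_1$. If $A$ and
$A'$ differ by one exchange, they give two descriptions of the GRS code
$\cC_{A\cup A'}$. So $\lambda^A=\lambda^{A'}$ on its coordinates. As in
Theorem \ref{glue}, the multipliers do not depend on $A$. The subcodes
(\ref{sub}) span $\cC$, by Lemma \ref{short} applied to $\mu$ groups other
than $G_1$. They lie in the code (\ref{tb}) with these multipliers, which has
the same dimension as $\cC$. Thus $\cC$ is a Tamo--Barg code.

Put $Y=f/g$ and $H=\{\gamma\in\PGL_2(\ff_q):Y\circ\gamma=Y\}$. The order of
$H$ divides $N$, and it remains to prove that $|H|=N$. The curve $Y(z)=Y(z')$
in $\PP^1\times\PP^1$ has bidegree $(N,N)$ and at least $mN^2>44qN/45$
rational points. On each component, $Y$ factors through both projections by a
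map of degree $N$. Hence the $\ff_q$-irreducible components have bidegrees
$(e_i,e_i)$ with $\sum e_i\le N$. Those with $e_i=1$ are the graphs of the
elements of $H$.

Each component has at most $q+1+2e_i^2\sqrt q$ rational points. If it is
absolutely irreducible, this follows from the bound $q+1+2\pi\sqrt q$ for
curves of arithmetic genus $\pi$ \cite{AP}, as $\pi=(e_i-1)^2$. Otherwise its
rational points lie on two conjugate components, and B\'ezout's theorem
applies. If $|H|\le N/2$, there are at most $|H|+(N-|H|)/2\le3N/4$ components.
The number of rational points is then at most
$$\tfrac34N(q+1)+2N^2\sqrt q\le N(0.95q+1)<44qN/45,$$
a contradiction. So $|H|=N$ and $Y$ generates the fixed field of $H$.
\end{IEEEproof}

\begin{corollary}\label{maxlength}
Let $q$ be prime, assume (\ref{range}), and let $\mu\ge2$ satisfy
$(\mu+2)N\le q/45$. Let $n_{\max}$ be the largest length of an optimal linear
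$(r,\delta)$-LRC of dimension $\mu r$ over $\ff_q$.
\begin{enumerate}
\item If $\PGL_2(\ff_q)$ has a subgroup of order $N$, then $n_{\max}$ is the
largest value of $n(H)$ over these subgroups.
\item Otherwise $n_{\max}\le44q/45+\mu N-\delta$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
A code longer than $44q/45+\mu N-\delta$ has $d>44q/45$. By Theorem
\ref{main2}, its length is at most $n(H)$ for some subgroup $H$ of order $N$.
Conversely, each such subgroup gives a code of length
$n(H)\ge q+3-2N>44q/45+\mu N$.
\end{IEEEproof}

\emph{Remark 3:} By Dickson's classification \cite{Dickson}, a subgroup of
$\PGL_2(\ff_q)$ of odd order prime to $q$ is cyclic, of order dividing $q-1$
or $q+1$. So for odd $N$ and $k=o(q)$ in the range (\ref{range}), optimal LRCs
of length $(1-o(1))q$ exist exactly when $N\mid q-1$ or $N\mid q+1$. These are
the divisibility conditions of \cite{CXHF}.

\section{Conclusion}
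We have proved the MDS-type bound $n\le q+1$ for optimal linear
$(r,\delta)$-LRCs with $r\mid k$ and large minimum distance over fields of odd
order. This gives the exact maximum length for small rates when $r+\delta-1$
divides $q-1$, $q$ or $q+1$. Over prime fields, in the range (\ref{range}), we
have also shown that every such code is a Tamo--Barg code defined by a group.

The general length problem remains open. Our results do not cover $r\nmid k$,
$r=2$ or $(r,\delta)=(3,2)$, and they do not narrow the gap between the bounds
of \cite{GXY,XY} for fixed distance. In Theorem \ref{main1}, the threshold
$q-\theta(q)$ and the assumption that $q$ is odd enter only through Lemma
\ref{segre}. Any stronger theorem placing large arcs on normal rational curves
extends the bound through Theorem \ref{glue}. It would also be interesting to
prove Theorem \ref{main2} for constant locality.

\end{document}
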